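\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\br}{\mathbf r}
\newcommand{\DD}{\mathbb D}
\newcommand{\WW}{\mathbb W}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Jet schemes and diagonal ideals]{Jet Schemes and Diagonal Ideals of Generic, Symmetric and Pfaffian Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C40, 14M12, 14E18; Secondary 13A30, 13A50}
\keywords{Jet scheme, Rees algebra, determinantal ring, Smith normal form, Cohen--Macaulay ring}

\begin{abstract}
Generic, symmetric and alternating matrices over $k[t]/(t^d)$ are stratified by Smith normal form. We prove that the prime ideal of the closure of each stratum is generated by coefficients of minors or Pfaffians, and that this closure is a flat limit of a product of $d$ determinantal varieties. In characteristic zero we prove that it is Cohen--Macaulay, and we decide when it is normal. This gives the equations, the Hilbert series and the Cohen--Macaulay property for every irreducible component of every jet scheme of these varieties. The case $d=2$ gives the equations of the Rees algebra of the diagonal ideal.
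\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equations of the varieties that appear when determinantal varieties collide. Take $d$ subvarieties of a vector space, and consider the polynomial curves of degree less than $d$ that meet the $i$-th one at time $u_i$. For distinct times these curves form the product of the varieties. We ask for the limit as the times come together. For $d=2$ the limit is the normal cone of the diagonal, which is governed by the Rees algebra of the diagonal ideal $\DD$. For $d$ copies of one variety, the limit contains the principal component of its jet scheme of order $d-1$.

The case $d=2$ arose in the study of tangent star cones and joins by Simis, Ulrich and Vasconcelos \cite{SUV}, \cite{SU}. Lin proved that $\DD$ is of linear type when both rings are defined by maximal minors of submatrices of a generic matrix \cite{L1}, and that its Rees algebra is then Cohen--Macaulay \cite{L2}. She also observed that smaller minors bring equations of higher degree.

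Jet schemes of determinantal varieties are usually reducible. Their components were studied by Ko\v sir--Sethuraman \cite{KS}, Yuen \cite{Yu} and Docampo \cite{Do}, and for Pfaffians by De Negri--Sbarra \cite{DS}. For first order jets of matrices of rank one, Jonov proved that the principal component is Cohen--Macaulay \cite{J}. Ghorpade, Jonov and Sethuraman found that its Hilbert series is the square of that of the base, and asked whether this persists for all ranks and orders, and for other varieties \cite{GJS}. Xu and Zuo recently proved the Hilbert series formula for principal components of generic determinantal varieties in characteristic zero \cite{XZ}.

We treat all components, all ranks and all orders, for generic, symmetric and alternating matrices. Each component is the closure of a set of matrices with fixed Smith normal form. Over any field, we give generators of the prime ideal of every such closure and show that it is the limit of a collision. In characteristic zero we show that all these varieties are Cohen--Macaulay. In the symmetric case most of them are not normal, so this cannot come from rational singularities. As consequences we obtain the Rees algebra of $\DD$ for all ranks in the three cases, and the Cohen--Macaulay property for closures of nilpotent classes of symmetric matrices. We do not settle the Cohen--Macaulay property in positive characteristic. Unlike \cite{L1}, we impose the rank conditions on the whole matrix.

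The results are stated in Section 2, where the equations are deduced from a straightening lemma. As in the classical theory \cite{DEP}, we filter the polynomial ring by the shapes of products of minors. Passing to a stratum shifts each graded piece by a monomial, and invariance under $t\mapsto t+x$ shows that the shift creates no new relations. Section 3 collects the representation theory we need, and Section 4 proves the straightening lemma. In Section 5 we resolve each coordinate ring by the invariant part of a Koszul complex, whose terms are Cohen--Macaulay by a theorem of Van den Bergh.

Several ideas come from elsewhere. The collision is the fusion construction of Feigin and Loktev \cite{FeL}, and our equations resemble Naoi's relations for fusion products \cite{Na}. Filtrations of functions on arcs by Weyl and Demazure modules appear in \cite{FKM} and \cite{DF}. Linshaw and Song gave straightening laws for arcs of generic and alternating matrices \cite{LS}. For square generic matrices our varieties are closely related to rank varieties \cite{ES} and to slices in the affine Grassmannian, whose equations in characteristic zero are given in \cite{We} and \cite{KMWY}. Section 5 combines the chain of Kraft and Procesi \cite{KP}, adapted to symmetric spaces in \cite{Oh} and \cite{Tr}, with the invariant-theoretic description of jets in \cite{XZ}. Related Cohen--Macaulay modules on nilpotent varieties arise from Hodge theory \cite{DM}.

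\section{Main results}

Let $k$ be an algebraically closed field. The statements about ideals and rings descend to any field. Let $W$ be one of the following spaces.
\begin{itemize}
\item \emph{Generic case}: all $m\times n$ matrices, $m\le n$. Put $\ell=m$. The group $G=GL_m\times GL_n$ acts by $(g,g')\cdot A=gAg'^{\,T}$.
\item \emph{Symmetric case}: symmetric $n\times n$ matrices. Put $\ell=n$.
\item \emph{Alternating case}: alternating $n\times n$ matrices. Put $\ell=\lfloor n/2\rfloor$.
\end{itemize}
In the last two cases $m=n$, and $G=GL_n$ acts by $g\cdot A=gAg^T$. Let $E_j\subset k[W]$ be the span of the $j$-minors, or of the $2j$-Pfaffians in the alternating case. The determinantal rings are the normal domains $R_r=k[W]/(E_{r+1})$, $0\le r\le\ell$.

For $c=(c_1,\dots,c_\ell)$ let $D(c)\in W$ be the matrix with diagonal entries $c_i$, or with diagonal blocks $\left(\begin{smallmatrix}0&c_i\\-c_i&0\end{smallmatrix}\right)$ in the alternating case, and zeros elsewhere. A matrix in $W[t]/(t^d)$ has the same Smith form as $D(t^{\lambda_1},\dots,t^{\lambda_\ell})$ for a unique sequence $0\le\lambda_1\le\dots\le\lambda_\ell\le d$. Let $O_\lambda$ be the corresponding stratum.

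Write $x_+=\max(x,0)$. The sequences $\lambda$ correspond bijectively to the sequences $\br=(r_1,\dots,r_d)$ with $0\le r_1\le\dots\le r_d\le\ell$, by $\lambda_j=\#\{i:r_i<j\}$. We set
\[
p_j=p_j(\lambda)=\lambda_1+\dots+\lambda_j=\sum_{i=1}^d(j-r_i)_+ .
\]

\begin{defn}
Let $X_0,X_1,\dots$ be matrices of variables of the type of $W$. Put $P=k[X_0,X_1,\dots]$ and $P^d=k[X_0,\dots,X_{d-1}]$. For $f\in E_j$ let $f^{(s)}\in P$ be the coefficient of $t^s$ in $f(\sum X_it^i)$. Define
\[
I_\lambda=\big(f^{(s)}\ :\ 1\le j\le\ell,\ f\in E_j,\ 0\le s<p_j\big)\subset P,
\]
and $R_\br=P/(I_\lambda,X_d,X_{d+1},\dots)$. Let $\mathcal B_\br$ be the quotient of $P^d[u_1,\dots,u_d]$ by the coefficients of the remainders of
\[
f\Big(\sum_{s<d}X_st^s\Big)\quad\text{on division by}\quad\prod_{i=1}^d(t-u_i)^{(j-r_i)_+}\qquad(1\le j\le\ell,\ f\in E_j).
\]
\end{defn}

\begin{thm}\label{prime}
The ideal $I_\lambda$ is prime, and $P/I_\lambda=R_\br[X_d,X_{d+1},\dots]$. The ring $R_\br$ is the coordinate ring of $\overline{O_\lambda}$, and $\overline{O_\lambda}$ is the union of the $O_\nu$ with $p_j(\nu)\ge p_j(\lambda)$ for all $j$.
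\end{thm}

\begin{thm}\label{flat}
The ring $\mathcal B_\br$ is free over $k[u_1,\dots,u_d]$. Its fiber at $0$ is $R_\br$, and its fiber at distinct $u_i$ is $R_{r_1}\otimes\dots\otimes R_{r_d}$. In particular, the Hilbert series of $R_\br$ is the product of those of the $R_{r_i}$.
\end{thm}

\begin{thm}\label{CM}
Let $\operatorname{char}k=0$. Then $R_\br$ is Cohen--Macaulay. In the generic and alternating cases it is normal. In the symmetric case it is normal if and only if no integer $j$ with $0<j<n$ occurs more than once in $\br$.
\end{thm}

The jet scheme of order $d-1$ of $\Spec R_r$, $r<\ell$, is supported on the union of the strata with $p_{r+1}\ge d$. Its principal component is the closure of the set of jets based at points outside $\Spec R_{r-1}$. This set is the stratum with $\br=(r,\dots,r)$. So the theorems give the following.

\begin{cor}\label{jets}
Every irreducible component of every jet scheme of $\Spec R_r$, with its reduced structure, is some $\Spec R_\br$. It is Cohen--Macaulay if $\operatorname{char}k=0$. The ideal of the principal component of order $d-1$ is generated by the $f^{(s)}$ with $f\in E_j$ and $s<d(j-r)$, where $X_i=0$ for $i\ge d$. Its Hilbert series is the $d$-th power of that of $R_r$.
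\end{cor}

The union over $d$ of the corresponding primes $I_\lambda$ is the ideal of the arc scheme of $\Spec R_r$. Hence that scheme is integral. For generic and alternating matrices this is in \cite{LS}.

We turn to the diagonal ideal. Let $X,Y,Z$ be matrices of variables, and let
\[
S=R_a\otimes R_b=k[X,Y]/(E_{a+1}(X),E_{b+1}(Y)),\qquad \DD=(x_{ij}-y_{ij})\subset S.
\]
Write $f(Y+tZ)=\sum f^{(s)}(Y,Z)t^s$. For $p,q\ge0$ with $p+q\ge1$ put
\[
\Delta_{p,q}f=\sum_{i\ge0}\binom{q+i-1}{i}u^i f^{(p+q-1+i)}(Y,Z).
\]
This is the divided difference of $f(Y+tZ)$ with the node $0$ taken $p$ times and the node $u$ taken $q$ times. We view it as a polynomial in $X,Y,Z$ by replacing factors $uz_{ij}$ by $x_{ij}-y_{ij}$, in any manner, until no $u$ is left. It then has degree $p+q-1$ in $Z$.

\begin{cor}\label{rees}
The defining ideal of the Rees algebra $\mathcal R(\DD)$ in $k[X,Y,Z]$ is generated by $E_{a+1}(X)$, $E_{b+1}(Y)$, the Koszul relations
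\[
(x_{ij}-y_{ij})z_{i'j'}-(x_{i'j'}-y_{i'j'})z_{ij},
\]
and the $\Delta_{p,q}f$ with $f\in E_j$, $1\le p\le j-b$ and $1\le q\le j-a$. The ring $\gr_\DD(S)$ is the domain $R_\br$ with ranks $a$ and $b$. The Rees algebra is normal, and it is Cohen--Macaulay if $\operatorname{char}k=0$.
\end{cor}

\begin{example}
If $a=b=\ell-1$, only $\Delta_{1,1}$ occurs, so $\DD$ is of linear type in all three cases. For a generic $3\times3$ matrix with $a=2$ and $b=1$ we get $\Delta_{1,1}\det$ and $\Delta_{2,1}\det$. These account for the two equations $f$ and $h$ of \cite[Example 2.2]{L1}.

For symmetric $3\times3$ matrices of rank one, the principal component of the second jet scheme is defined by the first three coefficients of each $2$-minor and the first six of the determinant. Its Hilbert series is $(1+3z)^3/(1-z)^9$. In characteristic zero it is Cohen--Macaulay and not normal.
\end{example}

\begin{cor}\label{nilp}
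Let $\operatorname{char}k=0$. The closure of the set of nilpotent symmetric $n\times n$ matrices of a given Jordan type is Cohen--Macaulay.
\end{cor}

Few of these closures are normal \cite{Tr}. Theorem \ref{CM} and Corollary \ref{nilp} are proved in Section 5. The rest of this section proves the other statements from one key lemma.

A polynomial function on a space of power series means a polynomial in finitely many coefficients. We give a coefficient of $t^s$ \emph{weight} $s$, and write $(\ )^\vee$ for the graded dual with respect to weight. Consider a graded space of such functions, all of one degree. Its graded dual is spanned by the evaluations at points that are polynomial in $t$. Indeed, their span is stable under scaling $t$, hence graded, and its annihilator is zero.

Let $Q$ be the ring of polynomial functions of $(g,c)$. Here $g$ is a square matrix of power series, or a pair of them in the generic case, and $c\in k[[t]]^\ell$. We give $Q$ the multidegree in $\mathbb N^\ell$ that counts the coefficients of $c_1,\dots,c_\ell$, and we order $\mathbb N^\ell$ lexicographically. Define
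\[
\psi_\lambda:P\to Q,\qquad \psi_\lambda(F)=F\big(g\cdot D(t^{\lambda_1}c_1,\dots,t^{\lambda_\ell}c_\ell)\big).
\]
For $I\subset\{1,\dots,\ell\}$ let $e_I$ be the value of $D$ at the indicator vector of $I$, and put $e_j=e_{\{1,\dots,j\}}$. The Cauchy--Binet formula and its Pfaffian analogue give
\begin{equation}\label{CB}
f(g\cdot D(c))=\sum_{|I|=j}\Big(\prod_{i\in I}c_i\Big)f(g\cdot e_I)\qquad(f\in E_j).
\end{equation}

\begin{defn}
Let $\mu$ be a partition with at most $\ell$ parts, with columns of lengths $j_1,\dots,j_h$. Put
\[
T_\mu=\bigotimes_{\alpha=1}^h\Big(\bigoplus_{s\ge0}E_{j_\alpha}^{(s)}\Big),\qquad
L_\mu=T_\mu^\vee=\Big(\bigotimes_{\alpha=1}^hE_{j_\alpha}^*\Big)[t_1,\dots,t_h],
\]
where $E_j^{(s)}$ is a copy of $E_j$. Let $\pi:T_\mu\to P$ be multiplication. Let $P_{<\mu}$ be the sum of the $\pi(T_\nu)$ with $|\nu|=|\mu|$ and $\nu<\mu$. Define $\gamma_\mu:T_\mu\to Q$ by
\[
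\gamma_\mu\Big(\bigotimes_\alpha f_\alpha^{(s_\alpha)}\Big)=\prod_\alpha\big[c_1\cdots c_{j_\alpha}f_\alpha(g\cdot e_{j_\alpha})\big]^{(s_\alpha)},
\]
where $[\ ]^{(s)}$ is the coefficient of $t^s$. Put $K_\mu=\ker\gamma_\mu$ and $M_\mu=K_\mu^\perp\subset L_\mu$. Let $\Lambda_\mu\subset k[t_1,\dots,t_h]$ be the ring of polynomials that are symmetric in each group of variables belonging to columns of equal length.
\end{defn}

The ring $\Lambda_\mu$ is the graded dual of the space of polynomial functions of series $\delta_1,\dots,\delta_\ell$ that have degree $\mu_j-\mu_{j+1}$ in $\delta_j$. Evaluation at $\delta_j=c_1\cdots c_j$, for $c\in k[t]^\ell$, is the element
\[
\chi_\mu(c)=\prod_\alpha(c_1\cdots c_{j_\alpha})(t_\alpha).
\]
Such points $\delta$ are dense, so the $\chi_\mu(c)$ span $\Lambda_\mu$. It follows that
\begin{equation}\label{M}
M_\mu=\text{the $\Lambda_\mu$-span of the vectors }\bigotimes_\alpha\mathrm{ev}\big(g(t_\alpha)\cdot e_{j_\alpha}\big),\quad g\text{ polynomial},
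\end{equation}
where $\mathrm{ev}(A)\in E_j^*$ is evaluation at $A$.

The next lemma is the key step. Its proof occupies Sections 3 and 4.

\begin{lem}[Straightening]\label{key}
For every $\mu$ we have $\pi(K_\mu)\subset P_{<\mu}$.
\end{lem}

Let $\tau:T_\mu\to T_\mu$ replace each factor $f^{(s)}$, $f\in E_j$, by $f^{(s-p_j)}$, and by $0$ if $s<p_j$. It is the transpose of multiplication by $\theta=\prod_\alpha t_\alpha^{p_{j_\alpha}}\in\Lambda_\mu$.

\begin{lem}\label{shift}
We have $\tau(K_\mu)=K_\mu$.
\end{lem}

\begin{proof}
The annihilator of $\tau(K_\mu)$ is $\{v\in L_\mu:\theta v\in M_\mu\}$. So we must show that $\theta$ is a non zero-divisor on the finitely generated $\Lambda_\mu$-module $L_\mu/M_\mu$.

By \eqref{M}, the translations $(t_1,\dots,t_h)\mapsto(t_1+x,\dots,t_h+x)$, $x\in k$, preserve $M_\mu$. They therefore permute the finitely many associated primes of $L_\mu/M_\mu$. Each such prime $\mathfrak q$ is then fixed by infinitely many translations. One of these moves a given point of $V(\mathfrak q)$ to a point where all $t_\alpha$ are nonzero. Hence $\theta\notin\mathfrak q$.
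\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
We show that $I_\lambda=\ker\psi_\lambda$. Since $\lambda$ is nondecreasing, \eqref{CB} gives $I_\lambda\subset\ker\psi_\lambda$. It also gives
\begin{equation}\label{lead}
\psi_\lambda(\pi(T))=\gamma_\mu(\tau T)+(\text{terms of multidegree}<\mu)\qquad(T\in T_\mu).
\end{equation}
Let $F\in\ker\psi_\lambda$ be homogeneous of degree $N$. Then $F\in\pi(T_{(N)})$. We show by induction on $\mu$ that if $F\in\pi(T_\mu)+P_{<\mu}$, then $F\in I_\lambda$.

Write $F=\pi(T)+F'$ with $F'\in P_{<\mu}$. By \eqref{lead}, $\tau T\in K_\mu$. By Lemma \ref{shift}, $T=T'+T''$ with $T'\in K_\mu$ and $\tau T''=0$. The kernel of $\tau$ is spanned by tensors that have a factor $f^{(s)}$ with $s<p_j$, so $\pi(T'')\in I_\lambda$. By Lemma \ref{key}, $F-\pi(T'')$ lies in $P_{<\mu}\cap\ker\psi_\lambda$, and the induction applies. Thus $I_\lambda$ is prime.

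If $A\in W[[t]]$ has Smith exponents $\nu_1\le\dots\le\nu_\ell\le\infty$, the least order of $f(A)$ for $f\in E_j$ is $p_j(\nu)$. So $A$ is a zero of $I_\lambda$ exactly when $p_j(\nu)\ge p_j(\lambda)$ for all $j$. As $\lambda_\ell\le d$, this condition does not change when each $\nu_i$ is replaced by $\min(\nu_i,d)$. It therefore depends only on $A$ modulo $t^d$. By the Nullstellensatz, the finitely generated prime $I_\lambda$ is extended from $P^d$. Finally, $O_\lambda$ is open in $\Spec R_\br$, because its complement is a finite union of zero sets of other ideals $I_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If a matrix over a discrete valuation ring reduces to a zero of $E_{r+1}$, then every $f\in E_j$ has order at least $j-r$ on it. We use this twice.

For distinct $u_i\in k$, take the matrices $X(u_i)=\sum_sX_su_i^s$ as coordinates. The ideal of the fiber contains the prime ideal $\sum_i(E_{r_i+1}(X(u_i)))$ and vanishes on its zeros. So the two ideals are equal.

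Next define a $k[u]$-algebra map $P^d[u]\to Q[u]$. Truncate $g$ and $c$ to polynomials of degree less than $d$, and put $c_j'=c_j\prod_{r_i<j}(t-u_i)$. Send $\sum X_st^s$ to the remainder of $g\cdot D(c')$ modulo $\prod_i(t-u_i)$. At $t=u_i$ this matrix is a zero of $E_{r_i+1}$, so the map factors through $\mathcal B_\br$. Modulo $(u)$ it is the injection $R_\br\to Q$ induced by $\psi_\lambda$.

Give the $u_i$ weight one, and lift a basis of $R_\br$ to elements of $\mathcal B_\br$ homogeneous for degree and weight. They generate $\mathcal B_\br$ over $k[u]$ by Nakayama's lemma. Their images in $Q[u]$ are independent modulo $(u)$, hence independent over $k[u]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rees}]
Take $d=2$, and specialize the nodes for the ranks $b$ and $a$ to $0$ and $u$. We obtain $\mathcal B=k[Y,Z,u]/\mathcal I$. By Newton interpolation, $\mathcal I$ is generated by the $\Delta_{p,q}f$ with $p\le(j-b)_+$ and $q\le(j-a)_+$. Put $X=Y+uZ$. As in the last proof, $\mathcal B[u^{-1}]=S[u,u^{-1}]$, and $u$ is a non zero-divisor on $\mathcal B$. Hence $\mathcal B=S[u,\DD u^{-1}]$ is the extended Rees algebra, and $\gr_\DD(S)=\mathcal B/u\mathcal B=R_\br$.

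Give $Y,Z,u$ the degrees $0,1,-1$, so that $\mathcal R(\DD)=\mathcal B_{\ge0}$. The ring $k[Y,Z,u]_{\ge0}$ is $k[X,Y,Z]$ modulo the Koszul relations. In it, $\mathcal I_{\ge0}$ is generated by the $u^i\Delta_{p,q}f$ with $0\le i\le p+q-1$. For $p,q\ge1$ we have
\[
u\,\Delta_{p,q}f=\Delta_{p-1,q}f-\Delta_{p,q-1}f .
\]
By Laplace expansion, $\Delta_{p,0}f\in(E_{b+1}(Y))$ and $\Delta_{0,q}f\in(E_{a+1}(X))$. So the listed elements generate.

Since $\gr_\DD(S)$ is a domain, the powers of $\DD$ are integrally closed. As $S$ is normal, so is $\mathcal R(\DD)$. In characteristic zero $S$ has rational singularities \cite{Bo}. For such a ring, the Rees algebra of an ideal is Cohen--Macaulay whenever the associated graded ring is \cite{Lip}. Now apply Theorem \ref{CM}.
\end{proof}

\section{Some representation theory}

Let $\kappa$ be a partition with at most $n$ parts, with columns of lengths $i_1,\dots,i_h$. Define $\Lambda_\kappa$ and $\chi_\kappa$ as in Section 2. Let $w_i$ be the dimension of the irreducible representation of $GL_n(\mathbb C)$ with highest weight $(2^i)$. Let $\mathsf D(\kappa)$ be the graded local Weyl module of highest weight $\kappa$ for the hyperalgebra of $\mathfrak{sl}_n[t]$ over $k$, and let $v$ be its generator. We use the following known facts.

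\begin{thm}\label{local}
\begin{enumerate}
\item[(a)] Suppose a finite-dimensional rational representation of $SL_n(k[t]/(t^e))$ is generated by a vector on which each upper triangular $b$ acts by $\prod_ib_{ii}(0)^{\kappa_i}$. Then it is a quotient of $\mathsf D(\kappa)$, with that vector the image of $v$. Moreover $\dim\mathsf D(\kappa)=\prod_\alpha\binom n{i_\alpha}$.
\item[(b)] The submodule of $\mathsf D(\kappa)\otimes\mathsf D(\kappa)$ generated by $v\otimes v$ has dimension $\prod_\alpha w_{i_\alpha}$.
\end{enumerate}
\end{thm}

The first assertion of (a) is the defining property of $\mathsf D(\kappa)$. The dimension is due to Chari and Loktev \cite{CL}, and it is independent of the characteristic by \cite[Corollary 1.5.3]{BMM}. By \cite[Theorem 1.5.2]{BMM}, $\mathsf D(\kappa)$ is a Demazure module of level one, that is, the dual of $H^0(\mathcal X,\mathcal L)$ for an affine Schubert variety $\mathcal X$. The map $H^0(\mathcal X,\mathcal L)^{\otimes2}\to H^0(\mathcal X,\mathcal L^2)$ is onto in every characteristic \cite{Ma}, \cite{Lit}. So the module in (b) is the Demazure module of level two. Its dimension is independent of the characteristic \cite{Ma} and is computed in \cite[Theorem 1]{FL}.

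Let $V_\kappa$ be the space of polynomial functions of an $n\times n$ matrix $g$ over $k[[t]]$ that have degree $\kappa_i$ in the $i$-th column $g_i$ and satisfy $\phi(gU)=\phi(g)$ for all upper unitriangular $U$. Put $\WW_\kappa=V_\kappa^\vee$. It is spanned by the evaluations $[g]$ at polynomial matrices. This is the global Weyl module. We include a proof of its properties that is valid in every characteristic.

\begin{lem}\label{global}
\begin{enumerate}
\item[(a)] The rule $\chi_\kappa(c)[g]=[g\diag(c)]$ makes $\WW_\kappa$ a free $\Lambda_\kappa$-module. The $\Lambda_\kappa$-linear map
\[
[g]\longmapsto\bigotimes_\alpha g_1(t_\alpha)\wedge\dots\wedge g_{i_\alpha}(t_\alpha)
\]
takes a basis of $\WW_\kappa$ to a $k(t_1,\dots,t_h)$-basis of $\big(\bigotimes_\alpha\wedge^{i_\alpha}k^n\big)\otimes k(t_1,\dots,t_h)$.
\item[(b)] Let $\overline{\WW}_\kappa=\WW_\kappa\otimes_{\Lambda_\kappa}k$ be the fiber at $0$. The vectors $[g]\otimes[g]$ span a subspace of dimension $\prod_\alpha w_{i_\alpha}$ in $\overline{\WW}_\kappa\otimes\overline{\WW}_\kappa$.
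\end{enumerate}
\end{lem}

\begin{proof}
The space $V_\kappa$ is stable under left translations, and under right translations by diagonal matrices. So the rule is well defined once we show that, for $\phi\in V_\kappa$, the function $\phi(\diag c)$ is a polynomial in the coefficients of $\delta_j=c_1\cdots c_j$.

We may assume that the $c_i$ are units. Let $\sigma$ be the matrix with first row $(\delta_1,\dots,\delta_n)$, with $-1$ just below the diagonal, and with zeros elsewhere. Its leading principal minors are the $\delta_j$. Hence $\sigma=L\diag(c)U$ with $L$ lower and $U$ upper unitriangular. For $z=\diag(x,x^2,\dots,x^n)$ we get
\[
\phi(z\sigma z^{-1})=\phi(zLz^{-1}\diag c).
\]
The right side is a polynomial in $x$ with constant term $\phi(\diag c)$. The left side is a Laurent polynomial in $x$ whose coefficients are polynomial in $\delta$. This proves the assertion.

The quotient of $\overline{\WW}_\kappa$ by its part of weight at least $e$ is a finite-dimensional representation of $GL_n(k[t]/(t^e))$, generated by $[1]$. An upper triangular $b$ acts on $[1]$ by $\prod b_{ii}(0)^{\kappa_i}$, so $[1]$ also generates it under $SL_n(k[t]/(t^e))$. Theorem \ref{local}(a), applied for all $e$, shows that $\overline{\WW}_\kappa$ is a quotient of $\mathsf D(\kappa)$. By Nakayama's lemma, $\WW_\kappa$ is generated by at most $\prod\binom n{i_\alpha}$ elements.

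The map in (a) is dual to the multiplication of coefficients of the minors on the first $i_\alpha$ columns of $g$, so it is well defined. At distinct $t_\alpha\in k$ the matrices $g(t_\alpha)$ can be prescribed freely. Hence the image spans the target, which has dimension $\prod\binom n{i_\alpha}$. So the generators go to a basis. This proves (a) and shows that $\overline{\WW}_\kappa=\mathsf D(\kappa)$. Now (b) is Theorem \ref{local}(b).
\end{proof}

\section{Straightening}

This section proves Lemma \ref{key}. In the generic and alternating cases we identify all leading terms. The symmetric case is then deduced from the generic one. Write $\psi=\psi_0$.

\begin{lem}\label{top}
In the generic and alternating cases, let $F\in P$ be nonzero and homogeneous. Then $\psi(F)\ne0$, its largest multidegree $\mu$ is a partition, and its component of multidegree $\mu$ lies in $\gamma_\mu(T_\mu)$.
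\end{lem}

\begin{proof}
Grade $P$ by \emph{content}, which counts how often each matrix index occurs. In the generic case we list the row counts first and then the column counts. Order contents lexicographically. The substitution $X\mapsto U\cdot X$, with $U\in G(k[[t]])$ upper unitriangular, changes a polynomial of given content by terms of smaller content. A lower unitriangular substitution changes it by terms of larger content. A diagonal substitution preserves content.

For $\nu\in\mathbb N^\ell$ put $\kappa(\nu)=(\nu;\nu)$ in the generic case and $\kappa(\nu)=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$ in the alternating case, padded with zeros. A polynomial of content $\kappa$ vanishes at all $D(c)$ unless $\kappa=\kappa(\nu)$ for some $\nu$. In that case its value has multidegree $\nu$ in $c$.

Put $F_g(X)=F(g\cdot X)$, and let $\mathcal F$ be the span of the $F_g$ with $g\in G(k[[t]])$. It is graded by content. Let $\kappa$ be the largest content that occurs, and let $(\ )_\kappa$ denote the corresponding component. By maximality, the elements of $\mathcal F_\kappa$ are invariant under all lower unitriangular $L$. The matrices $L\cdot D(c)$ are dense, since they include all matrices whose leading principal minors or Pfaffians are units. So a nonzero element of $\mathcal F_\kappa$ does not vanish at all $D(c)$. Hence $\kappa=\kappa(\mu)$ for some $\mu$, and the top component of $\psi(F)$ is the nonzero function $(F_g)_\kappa(D(c))$. The set of contents of $\mathcal F$ is stable under permutations of indices, so $\mu$ is a partition.

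Put $\phi(g)=(F_g)_\kappa(e_\ell)$. It is a polynomial in $g$ with column degrees $\kappa$. By maximality of $\kappa$ we have $\phi(gU)=\phi(g)$ for upper unitriangular $U$. For diagonal $z$ we have
\begin{equation}\label{bal}
\phi(gz)=(F_g)_\kappa(z\cdot e_\ell).
\end{equation}

In the alternating case $\phi\in V_\kappa$, the columns of $\kappa$ have lengths $2j_\alpha$, and $E_j^*=\wedge^{2j}k^n$. Also $\mathrm{ev}(g\cdot e_j)=g_1\wedge\dots\wedge g_{2j}$. By Lemma \ref{global}(a) and \eqref{M}, $\WW_\kappa\cong M_\mu$.

In the generic case $\phi$ is a functional on $\WW_\mu\otimes\WW'_\mu$, where the two factors are formed with matrices of sizes $m$ and $n$. By \eqref{bal} it factors through the tensor product over $\Lambda_\mu$. Here $E_j^*=\wedge^jk^m\otimes\wedge^jk^n$, and Lemma \ref{global}(a) and \eqref{M} give
\begin{equation}\label{gen}
\WW_\mu\otimes_{\Lambda_\mu}\WW'_\mu\cong M_\mu .
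\end{equation}

In both cases $\phi$ is an element of $M_\mu^\vee$, so it extends to some $T\in L_\mu^\vee=T_\mu$. This means that $\phi(g)$ is the value of $\gamma_\mu(T)$ at $g$ and $c=(1,\dots,1)$. Replace $g$ by $gz$, where $z$ is diagonal and $z\cdot e_\ell=D(c)$. By \eqref{bal} we get $(F_g)_\kappa(D(c))=\gamma_\mu(T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Consider first the generic and alternating cases. If $\psi(F)$ has largest multidegree $\nu$, then $F\in\pi(T_\nu)+P_{<\nu}$. This follows from Lemma \ref{top} and \eqref{lead} by induction on $\nu$. For $T\in K_\mu$, all multidegrees in $\psi(\pi(T))$ are smaller than $\mu$. Hence $\pi(T)\in P_{<\mu}$.

Now let $W$ be the space of symmetric matrices, and mark the objects for generic $n\times n$ matrices with a tilde. Restriction gives a surjection $\widetilde T_\mu\to T_\mu$, and so an inclusion $L_\mu\subset\widetilde L_\mu$. We claim that
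\begin{equation}\label{meet}
\widetilde M_\mu\cap L_\mu=M_\mu .
\end{equation}
By \eqref{gen}, $\widetilde M_\mu=\WW_\mu\otimes_{\Lambda_\mu}\WW_\mu$ is free, and its bases are independent over $k(t_1,\dots,t_h)$. By \eqref{M}, $M_\mu$ is the submodule generated by the $[g]\otimes[g]$. By Lemma \ref{global}(b) and Nakayama's lemma, $\widetilde M_\mu$ has a basis in which $\prod w_{j_\alpha}$ of the elements lie in $M_\mu$.

The $j$-minors of a symmetric matrix span a space of dimension $w_j$ in characteristic zero, and hence of dimension at most $w_j$ in every characteristic. So these basis elements span $L_\mu$ over $k(t_1,\dots,t_h)$. An element of $\widetilde M_\mu\cap L_\mu$ therefore involves no other basis elements. This proves \eqref{meet}.

Taking annihilators in \eqref{meet} shows that $\widetilde K_\mu\to K_\mu$ is onto. So the inclusion $\pi(\widetilde K_\mu)\subset\widetilde P_{<\mu}$ restricts to $\pi(K_\mu)\subset P_{<\mu}$.
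\end{proof}

\section{Cohen--Macaulayness}

In this section $\operatorname{char}k=0$. We use the following case of Van den Bergh's criterion \cite[Theorem 1.3]{VdB}; see also \cite[\S4.4]{SV}.

\begin{thm}\label{vdb}
Let $H$ be a connected reductive group, and let $2\rho$ be the sum of its positive roots. Let $V$ be a representation with weights $\beta_i$ that has a stable point, that is, a point with closed orbit and finite stabilizer. Let $U$ be irreducible with highest weight $\chi$. Suppose that $\chi+2\rho$ and $-(\chi+2\rho)$ lie in the interior of $\{\sum x_i\beta_i:0\le x_i\le1\}$. Then $(U\otimes k[V])^H$ is zero or a maximal Cohen--Macaulay $k[V]^H$-module.
\end{thm}

By Theorem \ref{prime}, an entry $r_i=\ell$ only adds variables to $R_\br$. So we assume $r_d<\ell$. Put $\epsilon=2$ in the alternating case and $\epsilon=1$ otherwise.

\begin{defn}
For $0\le i\le d$ let $U_i$ be a vector space of dimension
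\[
v_i=\epsilon(r_1+\dots+r_i)=\epsilon\sum_j(i-\lambda_j)_+ .
\]
In the symmetric and alternating cases, equip $U_i$ with a nondegenerate symmetric or alternating form. Let $H$ be $\prod GL(U_i)$, $\prod O(U_i)$ or $\prod Sp(U_i)$ in the three cases. Let $V$ be the space of linear maps
\[
a_i:U_i\to U_{i+1},\quad b_i:U_{i+1}\to U_i\quad(0\le i<d),\qquad y:k^n\to U_d,\quad y':U_d\to k^m .
\]
When there are forms, we require that $b_i$ is the adjoint of $a_i$ and that $y'$ is given by pairing with the columns of $y$. Let $\mathcal Z\subset V$ be the subscheme
\[
b_ia_i=a_{i-1}b_{i-1}\qquad(1\le i<d).
\]
These equations take values in the self-dual representation $\mathfrak p$ of $H$ equal to $\bigoplus\operatorname{End}U_i$, $\bigoplus S^2U_i$ or $\bigoplus\wedge^2U_i$, with the sum over $i<d$. On $\mathcal Z$ put
\[
\eta=a_{d-1}b_{d-1},\qquad A(t)=\sum_{s<d}t^s\,y'\eta^{d-1-s}y .
\]
\end{defn}

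\begin{lem}\label{quot}
The map $A$ embeds $\Spec k[\mathcal Z]^H$ as a closed subscheme of $W[t]/(t^d)$ with support $\overline{O_\lambda}$. At the points of $\mathcal Z$ over $O_\lambda$, the equations of $\mathcal Z$ have independent differentials, and these points are stable in $V$.
\end{lem}

\begin{proof}
By the first fundamental theorem for the classical groups, $k[V]^H$ is generated by the traces of closed paths $w$ in the $a_i$ and $b_i$, and by the entries of $y'wy$ for closed paths $w$ at $U_d$. Put $\eta_i=a_{i-1}b_{i-1}$. On $\mathcal Z$ we have $b_ia_i=\eta_i$, so every closed path at $U_i$ is a power of $\eta_i$. Moreover $\tr\eta_{i+1}^s=\tr\eta_i^s=\dots=0$ for $s>0$, and
\[
\eta^{d-i}=a_{d-1}\cdots a_ib_i\cdots b_{d-1},\qquad\eta^d=0 .
\]
As $H$ is reductive, the coefficients of $A$ generate $k[\mathcal Z]^H$.

Let $t$ act on $U_d$ by $\eta$. At a point of $\mathcal Z$, the matrix $A$ is the composite of the $k[t]$-linear maps
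\[
(k[t]/(t^d))^n\to U_d\to(k[t]/(t^d))^m,
\]
where the first extends $y$ and the second is $\sum_st^sy'\eta^{d-1-s}$. So $t^{d-i}A$ factors through $U_i$. If $A\in O_\nu$, comparing ranks over $k$ gives
\begin{equation}\label{rank}
\sum_j(i-\nu_j)_+\le\sum_j(i-\lambda_j)_+\qquad(0\le i\le d).
\end{equation}
For $i=\lambda_j$ this gives $j\lambda_j-p_j(\nu)\le j\lambda_j-p_j(\lambda)$. Hence $A\in\overline{O_\lambda}$.

Conversely, each point of $O_\lambda$ has the form $g\cdot D(t^{\lambda_1},\dots,t^{\lambda_\ell})$. To reach it, take $U_d=\bigoplus_j(k[t]/(t^{d-\lambda_j}))^\epsilon$. Pair two elements of the $j$-th summand by the coefficient of $t^{d-\lambda_j-1}$ in their product, or in their determinant if $\epsilon=2$. Give $U_i=t^{d-i}U_d$ the form $\langle t^{d-i}v,t^{d-i}v'\rangle_i=\langle v,t^{d-i}v'\rangle$. Let $a_i$ be the inclusion, let $b_i$ be multiplication by $t$, and read $y$ and $y'$ from the rows of $g$.

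Over $O_\lambda$ equality holds in \eqref{rank}. So every $U_i$ is spanned by the images of $y$ under paths, and no nonzero vector of $U_i$ is killed by all paths followed by $y'$. Also each $b_i$ is onto. Hence varying $a_i$ gives every first order variation of $b_ia_i$ in the $i$-th summand of $\mathfrak p$, and does not affect the earlier equations. So the differentials are independent.

Suppose a one-parameter subgroup of $H$ has a limit at such a point. Then $y$ lands in nonnegative weights, the $a_i$ and $b_i$ do not lower weights, and $y'$ kills positive weights. By the previous paragraph all weights on the $U_i$ are zero. The point is stable by the Hilbert--Mumford criterion.
\end{proof}

For a representation $U$ of $H$ and a real cocharacter $x$, let $U_+(x)$ be the sum of $\langle x,\beta\rangle_+$ over the weights $\beta$ of $U$. Let $\mathfrak h$ be the adjoint representation. The next inequality is a variant of the positivity condition for good quivers in \cite{GW}.

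\begin{lem}\label{ineq}
For $x\ne0$ we have $V_+(x)>\mathfrak p_+(x)+\mathfrak h_+(x)$.
\end{lem}

\begin{proof}
Let $\Phi_{ij}$ be the sum of $|\xi-\xi'|$ over all weights $\xi$ of $x$ on $U_i$ and $\xi'$ on $U_j$. Let $\Phi$ be the sum of $|\xi|$ over the weights on $U_d$. Put $n'=m$, $n+1$ or $n-1$ in the three cases, and
\[
\Theta=n'\Phi+\sum_{i<d}(\Phi_{i,i+1}-\Phi_{ii})-\tfrac12\Phi_{dd}.
\]
In the generic case $V_+-\mathfrak p_+-\mathfrak h_+\ge\Theta$. In the other two cases $V_+-\mathfrak p_+-\mathfrak h_+=\Theta/2$. To see this, note that the weights on $U_i$ are symmetric about $0$, that the $i$-th summands of $\mathfrak p$ and $\mathfrak h$ add up to $U_i\otimes U_i$ for $i<d$, and that
\[
(\wedge^2U_d)_+=\tfrac14\Phi_{dd}-\tfrac12\Phi,\qquad(S^2U_d)_+=\tfrac14\Phi_{dd}+\tfrac12\Phi .
\]

For real $s\ne0$ let $q_i(s)$ be the number of weights $\xi$ on $U_i$ with $\xi/s>1$. Then
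\[
\Phi=\int q_d\,ds,\qquad\Phi_{ij}=\int\big(q_i(v_j-q_j)+q_j(v_i-q_i)\big)\,ds .
\]
Substituting, we find that $\Theta$ is the integral of
\[
\sum_{i=1}^d(q_i-q_{i-1})^2+\epsilon\sum_{i=1}^{d-1}(r_{i+1}-r_i)q_i+(n'-\epsilon r_d)q_d .
\]
Every term is nonnegative, since $r_1\le\dots\le r_d<\ell$. As $q_0=0$ and $x\neq0$, the first sum is positive on an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
A weight $\chi$ of $\wedge^i\mathfrak p$ satisfies $|\langle x,\chi+2\rho\rangle|\le\mathfrak p_+(x)+\mathfrak h_+(x)$. The polytope in Theorem \ref{vdb} has support function $V_+$. By Lemmas \ref{quot} and \ref{ineq}, that theorem applies to the identity component of $H$ and to every summand of $\wedge^i\mathfrak p$. Taking invariants of the finite component group, we see that each
\[
C_i=(\wedge^i\mathfrak p\otimes k[V])^H
\]
is zero or a maximal Cohen--Macaulay $k[V]^H$-module.

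The $C_i$ form the invariant part of the Koszul complex on the equations of $\mathcal Z$. This complex has length $e=\dim\mathfrak p$, its zeroth homology is $k[\mathcal Z]^H$, and all its homology is supported on $\Spec k[\mathcal Z]^H$. By Lemma \ref{quot},
\[
\dim k[\mathcal Z]^H=\dim V-e-\dim H=\dim k[V]^H-e .
\]
By the acyclicity lemma of Peskine and Szpiro, $C_\bullet$ is a resolution. So $k[\mathcal Z]^H$ has depth at least $\dim k[V]^H-e$, and it is Cohen--Macaulay. It is reduced over the dense set $O_\lambda$, because $\mathcal Z$ is smooth there. Hence it is reduced, and it equals $R_\br$ by Theorem \ref{prime}.

For normality it remains to examine regularity in codimension one. The stratum $O_\lambda$ is an orbit, so it is smooth. The codimension of $\Spec R_r$ in $W$ is $\sum_jn_j(j-r)_+$. Here $n_j=2,1,4$ in the three cases for $j<\ell$, while $n_\ell\ge1$, with equality exactly when $\dim E_\ell=1$. By Theorem \ref{flat}, $O_\nu$ has codimension $\sum_jn_jp_j(\nu)$. So a stratum $O_\nu$ of codimension one in $\overline{O_\lambda}$ is obtained by raising a single $p_j$ by one, where $n_j=1$.

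If $j=\ell$, the prime $I_\nu/I_\lambda$ is principal, so $R_\br$ is regular at the generic point of $O_\nu$. Otherwise we are in the symmetric case, with $\nu_j=\lambda_j+1$ and $\nu_{j+1}=\lambda_{j+1}-1$. Such a $\nu$ exists exactly when $\lambda_{j+1}-\lambda_j\ge2$, that is, when $j$ is repeated in $\br$. In that case consider the following matrices, placed in rows and columns $j$ and $j+1$:
\[
\begin{pmatrix}0&t^{\nu_j-1}\\t^{\nu_j-1}&0\end{pmatrix},\qquad
\begin{pmatrix}t^{\nu_j-1}&0\\0&-t^{\nu_{j+1}-1}\end{pmatrix}.
\]
Along either one, the derivative of each $i$-minor at $D(t^{\nu_1},\dots,t^{\nu_n})$ has order at least $p_i(\lambda)$. So both are tangent to $\overline{O_\lambda}$, by Theorem \ref{prime}. They are independent modulo the tangent space of $O_\nu$, in which the $(i,i')$ entry is divisible by $t^{\min(\nu_i,\nu_{i'})}$. Hence $\overline{O_\lambda}$ is singular along $O_\nu$.
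\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
Let $\lambda$ be the Jordan type, written in increasing order and padded with zeros, and take $d>n$. Consider
\[
GL_n(k[t]/(t^d))\times W\to W[t]/(t^d),\qquad(g,B)\mapsto g\cdot(tI-B).
\]
At $(1,B)$, varying $B$ gives the constants. Varying $g$ by $t^sC/2$ with $C\in W$ gives $t^{s+1}C$ plus terms of lower degree. So the map is smooth. The preimage of $O_\lambda$ is the product of the group with the set in question. Smooth maps are open, so the preimage of $\overline{O_\lambda}$ is the product of the group with the closure of that set. This preimage is reduced and Cohen--Macaulay by Theorems \ref{prime} and \ref{CM}.
\end{proof}

\end{document}
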